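\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\B{\mathbb B}
\def\cO{\mathcal O}
\def\cP{\mathcal P}
\def\cF{\mathcal F}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\p{\partial}
\def\tr{\operatorname{tr}}

\begin{document}

\title[Hardy Submodules with Finite Defect]{Submodules of the Hardy Space of the Ball with Finite Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the submodules of the Hardy space of the unit ball in $\C^2$ whose defect operator has finite rank. They are exactly the products of an inner function and a submodule of finite codimension (Theorem \ref{main}). Nothing is assumed about generators or boundary regularity. We also show that this description fails in every dimension $n\ge3$ (Theorem \ref{main2}).
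\end{abstract}

\maketitle

\section{Introduction}

Arveson \cite{Ar} proved that a nonzero graded submodule of the Drury--Arveson space in at least two variables has finite codimension if its defect operator has finite rank. He asked whether the grading is needed, and Guo \cite{G1} showed that it is not. In \cite{G2}, Guo took up the same \emph{finite defect problem} for the Hardy space of the ball, concentrating on submodules generated by polynomials. Later work treats graded submodules for a scale of kernels that includes the Hardy kernel \cite{CK}, and infinitely many variables and other kernels \cite{WZZ1,WZZ2}. For Schatten class estimates on Hardy submodules, see \cite{FX}.

The Hardy space differs from Arveson's setting in two ways. Its defect operators are indefinite, and inner functions give submodules of infinite codimension whose defect operator has rank one. As far as we know, its submodules of finite defect have not been determined in any dimension $n\ge2$. In this paper we determine them for $n=2$, and we show that new ones appear for $n\ge3$.

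We need some notation. Let $\B^n$ be the unit ball in $\C^n$, let $\mu$ be normalized surface measure on its boundary, and let $H^2=H^2(\B^n)\subset L^2(\mu)$ be the Hardy space. A \emph{submodule} is a closed subspace $M\subset H^2$ invariant under multiplication by $z_1,\dots,z_n$. We write $A_j$ for multiplication by $z_j$ on $M$, and set
\begin{equation}
\sigma(X):=\sum_{j=1}^nA_jXA_j^*,\qquad \Delta_M:=(\mathrm{id}-\sigma)^n(I).
\end{equation}
The operator $\Delta_M$ is the \emph{defect operator}, and $M$ has \emph{finite defect} if $\Delta_M$ has finite rank. In terms of the reproducing kernel $K_M$, finite defect means that
\begin{equation}\label{basic}
\sum_{i=1}^{N}\pm\,\varphi_i(z)\overline{\varphi_i(w)}=(1-\langle z,w\rangle)^nK_M(z,w)
\end{equation}
for finitely many $\varphi_i\in M$. A function $\theta\in H^\infty(\B^n)$ is \emph{inner} if $|\theta|=1$ almost everywhere on the sphere. Our main result is the following.

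\begin{thm}\label{main}
Let $M$ be a nonzero submodule of $H^2(\B^2)$. Then $M$ has finite defect if and only if
\begin{equation}\label{form}
M=\theta M_0,
\end{equation}
where $\theta$ is inner and $M_0$ is a submodule of finite codimension in $H^2(\B^2)$.
\end{thm}

\begin{rem}\label{easy}
In every dimension, a submodule of the form \eqref{form} has finite defect. Indeed, if $(e_i)$ is an orthonormal basis of $M_0^\perp$, then the right side of \eqref{basic} equals
$$\theta(z)\overline{\theta(w)}\Big(1-(1-\langle z,w\rangle)^n\sum_i e_i(z)\overline{e_i(w)}\Big).$$
For $n=1$, every nonzero submodule has the form \eqref{form}, by Beurling's theorem.
\end{rem}

Our second result shows that $n=1$ and $n=2$ are the only dimensions in which \eqref{form} accounts for all submodules of finite defect.

\begin{thm}\label{main2}
Let $n\ge3$ and $1\le\ell\le n-2$. There is a singly generated submodule $M\subset H^2(\B^n)$ for which the following hold:
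\medskip

\noindent{\rm(a)} $\Delta_M$ has rank $n+1$ and exactly $\ell$ negative eigenvalues.
\medskip

\noindent{\rm(b)} $M$ is not unitarily equivalent, as a module, to a submodule of finite codimension. In particular, it is not of the form \eqref{form}.
\end{thm}

We do not obtain a classification for $n\ge3$. Example \ref{ex2} shows a further phenomenon that such a classification would have to include.

\begin{rem}
Our approach comes from the work of Baouendi, Ebenfelt and Huang \cite{BEH} on mappings between hyperquadrics, which builds on a lemma of Huang \cite{Hu}. They study signed sums of Hermitian squares that are divisible by the defining function of a quadric. A scarcity of squares of one sign gives linear relations, and vector fields tangent to the complexified quadric then give a normal form.

The identity \eqref{basic} is of this type. Their lemmas do not apply to it as stated, because the complexified sphere misses $\B^n\times\B^n$ and the $\varphi_i$ have no boundary regularity. We therefore carry out the sign argument with operators (Proposition \ref{P1}), and we restrict to the complexified sphere algebraically (Proposition \ref{P2}). Differentiation along Segre varieties to obtain rationality also appears in \cite{Fo}. Hirachi's work \cite{Hi} on the logarithmic term of the Szeg\H o kernel suggested that $n=2$ should be rigid, but we do not use it.
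\end{rem}

Theorem \ref{main} has the following consequence, which applies in particular to every submodule containing a nonzero polynomial.

\begin{cor}\label{cor}
Suppose that a submodule $M\subset H^2(\B^2)$ contains a nonzero function that is continuous on the closed ball. Then $M$ has finite defect if and only if it has finite codimension.
\end{cor}

\section{Notation, Definitions, and Two Basic Lemmas}

In Sections 2 and 3 we take $n=2$ and write $\B=\B^2$. Let $\cP=\C[z]$, let $\cP_m$ be the polynomials of degree at most $m$, and let $\cO$ be the holomorphic functions on $\B$. Put
$$\cO':=\{f/p:\ f\in\cO,\ 0\ne p\in\cP\}.$$
This is a vector space over the field $\C(z)$ of rational functions. We use $\xi$ in place of $\bar w$, and write
$$\bar f(\xi):=\overline{f(\bar\xi)},\qquad \rho:=1-z_1\xi_1-z_2\xi_2,\qquad \p_j:=\p/\p z_j,\qquad R:=z_1\p_1+z_2\p_2.$$
If $S_j$ denotes multiplication by $z_j$ on $H^2$, then
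\begin{equation}\label{shift}
S_j^*=(R+2)^{-1}\p_j,\qquad I-\sum S_jS_j^*=(R+1)^{-1},\qquad \sum S_j^*S_j=I.
\end{equation}

Tensor products are algebraic, and in products of function spaces the second factor consists of functions of $\xi$. Set $\cF:=\cO\otimes\cO$ and $\cF':=\cO'\otimes\cO'$. A holomorphic function $F$ on $\B\times\B$ lies in $\cF$ exactly when the functions $F(\cdot,\xi)$ span a finite dimensional space. For operators, $X\equiv X'$ means that $X-X'$ has finite rank.

Let $\Sigma:=\{\rho=0\}\subset\C^4$ be the complexified sphere, and let $\Sigma_\B$ be the part of $\Sigma$ where $\xi\in\B$. Denote by $k_0$ the field of rational functions on $\Sigma$. Denote by $k$ the field of meromorphic functions on $\Sigma_\B$ generated by $z_1,z_2$ and the holomorphic functions of $\xi$. On $\Sigma$ we have $z_2=(1-z_1\xi_1)/\xi_2$. Hence $k_0=\C(\xi)(z_1)$, and $k$ is the quotient field of $\C[z_1]\otimes\cO$. Comparing powers of $z_1$, we see that elements of $\cO'$, regarded as functions of $\xi$, that are linearly independent over $\C(\xi)$ remain so over $k_0$.

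Let $(\psi_i)$ be a basis of $\cO'$ over $\C(z)$. Every $F\in\cF'$ is uniquely a finite sum
\begin{equation}\label{expand}
F=\sum\psi_i(z)h_{ij}(z,\xi)\bar\psi_j(\xi),\qquad h_{ij}\in\C(z)\otimes\C(\xi).
\end{equation}
We define the restriction of $F$ to $\Sigma$ by
$$[F]:=\sum_i\psi_i\otimes\Big(\sum_jh_{ij}\bar\psi_j\Big)\Big|_{\Sigma_\B}\in\cO'\otimes_{\C(z)}k.$$
This does not depend on the basis. By the preceding paragraph, $[F]=0$ if and only if all $h_{ij}$ vanish on $\Sigma$, that is, if and only if $F\in\rho\cF'$.

The vector fields
$$L:=\xi_2\frac{\p}{\p z_1}-\xi_1\frac{\p}{\p z_2},\qquad \bar L:=z_2\frac{\p}{\p\xi_1}-z_1\frac{\p}{\p\xi_2}$$
annihilate $\rho$. We call $\cD=\sum_m b_m\bar L^m$ \emph{admissible} if the sum is finite and $b_m\in\cP\otimes\cO$. Such an operator commutes with multiplication by $\rho$ and by functions of $z$. It acts on $k$, and $[\cD F]=\cD[F]$.

\begin{lem}\label{L1}
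{\rm(a)} If $c\in k$ and $\bar Lc=0$, then $c\in\C(z)$.

{\rm(b)} Let $c_1,\dots,c_r\in k$ be linearly independent over $\C(z)$. There are admissible operators $\cD_0,\dots,\cD_r$ and a nonzero $\lambda\in\C[z_1]\otimes\cO$ such that the kernel of $\cD_0$ in $k$ is the $\C(z)$-span of $c_1,\dots,c_r$, and
$$\cD_ac_b=\delta_{ab}\lambda\quad\text{on }\Sigma_\B,\qquad 1\le a,b\le r.$$
\end{lem}

\begin{proof}
Since $c$ is rational in $z$, it is meromorphic on the closure of $\Sigma_\B$ in $\C\mathbb P^2\times\B$. This closure is mapped submersively onto $\C\mathbb P^2\setminus\overline\B$. The fibers are discs, and those over finite points are the orbits of $\bar L$. Thus $c$ descends to a meromorphic function on $\C\mathbb P^2\setminus\overline\B$. By the Hartogs--Levi theorem it extends to $\C\mathbb P^2$, so it is rational.

By (a), the $c_b$ are independent over the constants of the differential field $(k,\bar L)$. Their Wronskian is therefore nonzero. Cramer's rule gives a monic operator of order $r$ that annihilates them, and operators of lower order that send $c_b$ to $\delta_{ab}$. The kernel of the first operator has dimension at most $r$ over the constants. Clearing denominators proves (b).
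\end{proof}

We call a subspace $V\subset\cP^r$ \emph{large} if the codimension of $V\cap\cP_m^r$ in $\cP_m^r$ is $o(m^2)$. Largeness is preserved by finite intersections, finite direct sums, passage to subspaces of finite codimension, and application of $R+1$. It is also preserved by taking preimages under linear maps that raise degrees by a bounded amount.

\begin{lem}\label{L2}
{\rm(a)} Let $0\ne\lambda\in\C[z_1]\otimes\cO$. The span $V_\lambda\subset\cP$ of the Taylor coefficients of $\lambda/\rho$, with respect to $\xi$ at $\xi=0$, is large.

{\rm(b)} Let $v\in L^1(\mu)$, and let $V,V'\subset\cP$ be large. If $\int vp\overline q\,d\mu=0$ for all $p\in V$ and $q\in V'$, then $v=0$.
\end{lem}

\begin{proof}
(a) Write $\lambda=\sum b_{i\beta}z_1^i\xi^\beta$. Order $\mathbb Z^2$ by the sum of the entries and then by the first entry. Since $i$ is bounded, there is a greatest element $\omega$ among the vectors $(i,0)-\beta$ with $b_{i\beta}\ne0$. Put $b_i:=b_{i,(i,0)-\omega}$, understood as $0$ if the second index has a negative entry.

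The coefficient of $\xi^\alpha$ in $\lambda/\rho$ involves only monomials $z^\gamma$ with $\gamma\le\alpha+\omega$. If both entries of $\gamma=\alpha+\omega$ exceed a fixed constant, then $z^\gamma$ occurs with coefficient
$$\sum_ib_i\binom{|\gamma|-i}{\gamma_2}=\binom{|\gamma|}{\gamma_2}\sum_ib_i\frac{\gamma_1(\gamma_1-1)\cdots(\gamma_1-i+1)}{|\gamma|(|\gamma|-1)\cdots(|\gamma|-i+1)}.$$
The last sum is a rational function of $\gamma$. It is not identically zero, since along the ray $\gamma_1=t|\gamma|$ it tends to $\sum b_it^i$. So it vanishes at only $O(m)$ lattice points with $|\gamma|\le m$. Thus all but $O(m)$ of the monomials in $\cP_m$ are leading monomials of elements of $V_\lambda\cap\cP_m$.

(b) Fix $\alpha$ and $\beta$. The space $\{p\in\cP_m: z^\alpha p\in V,\ z^\beta p\in V'\}$ has codimension $o(m^2)$ in $\cP_m$. Choose an orthonormal basis $(e_i)$ of this space and put $\kappa_m:=\sum|e_i|^2/\dim\cP_m$. For an orthonormal basis of all of $\cP_m$, this expression equals $1$ on the sphere, by unitary invariance. Hence $0\le\kappa_m\le1$ and $\int\kappa_m\,d\mu\to1$. By dominated convergence in measure,
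$$\int vz^\alpha\bar z^\beta\,d\mu=\lim_m\int vz^\alpha\bar z^\beta\kappa_m\,d\mu=0.$$
Since $\alpha$ and $\beta$ are arbitrary, $v=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Remark \ref{easy}, only one implication remains to be proved. Let $M\ne0$ have finite defect. Put
$$Y:=I-\sigma(I),\qquad K(z,\xi):=K_M(z,\bar\xi),\qquad H:=\rho^2K.$$
By \eqref{shift}, $\langle Yf,f\rangle\ge\langle(R+1)^{-1}f,f\rangle$, so $Y$ is positive and injective. With operators acting in the variable $z$, we have
\begin{equation}\label{eigen}
A_j^*K=\xi_jK,\qquad YK=\rho K=H/\rho,\qquad \Delta_MK=H.
\end{equation}
The hypothesis says that $\sigma(Y)\equiv Y$, and that $H=\sum\pm\varphi_i(z)\bar\varphi_i(\xi)\in\cF$.

The first step is the only one that uses a sign argument.

\begin{prop}\label{P1}
Let $Z_l:=A_l(I+Y)$. Then, for $j,l=1,2$,
\begin{equation}\label{rel}
A_j^*Z_l\equiv A_lA_j^*+\delta_{jl}Y,\qquad YZ_l\equiv A_lY.
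\end{equation}
\end{prop}

\begin{proof}
We have $\sum_{i<m}\sigma^i(Y)=I-\sigma^m(I)\le I$ and $\sigma^i(Y)\equiv Y$. So the essential norm of $Y$ is at most $1/m$ for every $m$, and $Y$ is compact.

Put $\tau(X):=\sum A_j^*XA_j$, so that $\tau(I)=I$. For a $2\times2$ operator matrix, let $\tr$ denote the sum of the diagonal entries. On $M\oplus M$ consider
$$y:=\begin{pmatrix}Y&0\\0&Y\end{pmatrix},\qquad G:=\begin{pmatrix}A_1^*\\A_2^*\end{pmatrix}(A_1,\ A_2),\qquad e:=\begin{pmatrix}A_2\\-A_1\end{pmatrix}(A_2^*,\ -A_1^*),$$
and let $E:=I-e$. Since $\tau(I)=I$, both $e$ and $E$ are orthogonal projections. Since $A_1A_2=A_2A_1$, we have $G=EGE$. As $G\le I$, it follows that $0\le G\le E$. Direct computation gives $E_{jl}=A_lA_j^*+\delta_{jl}Y$ and
\begin{equation}\label{traces}
\begin{gathered}
\tr G=I,\qquad \tr e=I-Y,\qquad \tr E=I+Y,\\
\tr G^2=I-\tau(Y),\qquad \tr(eye)=\sigma(\tau(Y)).
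\end{gathered}
\end{equation}
The first relation in \eqref{rel} says that
$$W:=G(I+y)-E$$
has finite rank. We shall compute $\sigma(\tau(Y))$ in two ways.

The operator $E-G$ is positive and $\tr(E-G)=Y$. So $E-G$ is compact, $G+e$ is Fredholm, and there is a bounded $G'$ with $GG'\equiv E$. Also,
\begin{equation}\label{one}
\sigma(I+Y)=I-\Delta_M\equiv I,
\end{equation}
which gives $G(I+y)G\equiv G$. Multiplying on the right by $G'$, we find that $G_1:=E(I+y)E$ satisfies $GG_1\equiv E\equiv G_1G$. Since $EW=W$,
$$W^*(I+y)W=W^*G_1W\equiv(I+y)G(I+y)-(I+y)E-E(I+y)+G_1.$$
By \eqref{traces}, $\tr G_1=I+Y+2Y^2+\sigma(\tau(Y))$. Hence
\begin{equation}\label{lower}
\tr\big(W^*(I+y)W\big)\equiv\sigma(\tau(Y))-Y+Y^2.
\end{equation}

Next, put $J:=(I+Y)^{-1}$ and $\Omega:=J\tr(W^*W)J\ge0$. Expanding $W^*W$ and using \eqref{traces}, we obtain
$$\Omega=I-\tau(Y)-J.$$
For $U_l:=A_lJ^{1/2}-(I-Y)A_lJ^{-1/2}$, it follows from \eqref{one} that
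$$\sum_l U_lU_l^*\equiv\sigma(J)-(I-Y)^2.$$
Therefore
\begin{equation}\label{upper}
\sigma(\tau(Y))=I-Y-\sigma(J)-\sigma(\Omega)\equiv Y-Y^2-\sum_l U_lU_l^*-\sigma(\Omega).
\end{equation}

Combining \eqref{lower} and \eqref{upper}, we arrive at
$$\tr\big(W^*(I+y)W\big)+\sum_l U_lU_l^*+\sigma(\Omega)\equiv0.$$
All three terms are positive operators, so each has finite rank. Thus $W$ has finite rank. The second relation in \eqref{rel} follows, because $\sum_jA_jW_{jl}=A_lY-YZ_l$.
\end{proof}

We now turn \eqref{rel} into information about functions. For a holomorphic map $f\colon\B\to M$, regarded as a function of $(z,\xi)$, put
$$\gamma_jf:=A_j^*f-\p_j(Yf).$$
Consider the triples $(F_0,F_1,F_2)$ of holomorphic functions on $\B\times\B$ that agree modulo $\cF$ with $(Yf,\gamma_1f,\gamma_2f)$ for some such $f$. They form a vector space that is stable under differentiation in $\xi$ and under multiplication by holomorphic functions of $\xi$. It is also stable under multiplication by $z_l$. Indeed, \eqref{rel} shows that $YZ_lf-z_lYf$ and $\gamma_jZ_lf-z_l\gamma_jf$ lie in $\cF$.

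By \eqref{eigen}, $YK=H/\rho$ and $\gamma_jK=-\p_jH/\rho$. Consequently, for every admissible $\cD$ there is a holomorphic $f\colon\B\to M$ with
\begin{equation}\label{lift}
Yf-\frac{\cD H}{\rho}\in\cF,\qquad \gamma_jf+\frac{\cD\p_jH}{\rho}\in\cF,\quad j=1,2.
\end{equation}
If $[\cD H]=0$, then the values of $Yf$ span a finite dimensional space. So do the values of $f$, since $Y$ is injective, and hence $\gamma_jf\in\cF$. We have proved that
\begin{equation}\label{imply}
\cD[H]=0\quad\Longrightarrow\quad\cD[\p_jH]=0,\quad j=1,2.
\end{equation}

Let $\mathcal E\subset\cO'$ be the $\C(z)$-span of the functions $\varphi_i$.

\begin{prop}\label{P2}
There are $r\ge1$, a column $\eta=(\eta_1,\dots,\eta_r)^t$ with entries in $\mathcal E$, a constant invertible Hermitian matrix $Q$, and $F\in\mathcal E\otimes\bar{\mathcal E}$, such that
\begin{equation}\label{normal}
H=\eta(z)^tQ\bar\eta(\xi)+\rho^2F.
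\end{equation}
The entries of $Q\bar\eta$, as elements of $k$, are linearly independent over $\C(z)$.
\end{prop}

\begin{proof}
Write $[H]=\sum_{a=1}^r\psi_a\otimes c_a$ with $r$ minimal. Then the $\psi_a$ lie in $\mathcal E$, and both $(\psi_a)$ and $(c_a)$ are independent over $\C(z)$. If $r=0$, then $YK=H/\rho\in\cF'$ and $Y$ has finite rank. This is impossible, since $Y$ is injective and $\dim M=\infty$. So $r\ge1$.

Extend $(\psi_a)$ to a basis of $\mathcal E$, and then to a basis of $\cO'$, and expand $H$ as in \eqref{expand}. The coefficients satisfy $h_{ij}(z,\xi)=\bar h_{ji}(\xi,z)$, and they vanish on $\Sigma$ for $i>r$. Hence they also vanish there for $j>r$. Thus $c_a=\sum_{b\le r}h_{ab}\bar\psi_b$, where $h=(h_{ab})$ is now an $r\times r$ matrix over $k_0$.

Apply \eqref{imply} to the operator $\cD_0$ of Lemma \ref{L1}(b). This shows that
$$[\p_jH]=\sum_a\psi_{aj}\otimes c_a$$
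for some $\psi_{aj}\in\cO'$. Write
$$\p_j\psi_a-\psi_{aj}=\sum_{b\le r}\psi_b(\Gamma_j)_{ba}+\omega_{aj},$$
where $\Gamma_j$ is a matrix over $\C(z)$ and $\omega_{aj}$ lies in the span of the remaining basis elements.

Since $L\rho=0$, we can compute $[LH]=\xi_2[\p_1H]-\xi_1[\p_2H]$ by differentiating the expansion of $H$. Comparing coefficients of the $\bar\psi_b$ and the $\psi_i$, we get
\begin{equation}\label{Lh}
Lh+(\xi_2\Gamma_1-\xi_1\Gamma_2)h=0,\qquad \sum_a(\xi_2\omega_{a1}-\xi_1\omega_{a2})h_{ab}=0.
\end{equation}
Put $\Gamma_j^\dagger(\xi):=\bar\Gamma_j(\xi)^t$. By Hermitian symmetry, the first equation gives
\begin{equation}\label{Lbarh}
\bar Lh+h(z_2\Gamma_1^\dagger-z_1\Gamma_2^\dagger)=0.
\end{equation}

By \eqref{Lbarh}, the space of rows $v\in k_0^r$ with $vh=0$ is stable under $\bar L$. Its reduced echelon basis is therefore annihilated by $\bar L$, and has entries in $\C(z)$ by Lemma \ref{L1}(a). As the $c_a$ are independent over $\C(z)$, this space is zero. So $h$ is invertible. The second equation in \eqref{Lh} now gives $\xi_2\omega_{a1}=\xi_1\omega_{a2}$. Since $\xi_1/\xi_2\notin\C(z)$ on $\Sigma$, all $\omega_{aj}$ vanish.

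Let $\Gamma:=\sum\Gamma_j\,dz_j$ and $\Gamma^\dagger:=\sum\Gamma_j^\dagger\,d\xi_j$. We claim that
\begin{equation}\label{dh}
dh=-\Gamma h-h\Gamma^\dagger\quad\text{on }\Sigma.
\end{equation}
Equations \eqref{Lh} and \eqref{Lbarh} give this along $L$ and $\bar L$. Apply $L$ to \eqref{Lbarh}, apply $\bar L$ to the first equation in \eqref{Lh}, and subtract. The result is \eqref{dh} along
$$[L,\bar L]=\sum_j\Big(z_j\frac{\p}{\p z_j}-\xi_j\frac{\p}{\p\xi_j}\Big).$$
These three vector fields span the tangent space of $\Sigma$, which proves the claim.

Fix a generic $z^0\in\C^2$, and let $\xi(z)$ be the rational map determined by $\rho(z,\xi)=\rho(z^0,\xi)=0$. The maps sending $(z^0,z)$ to $(z,\xi(z))$ and to $(z^0,\xi(z))$ are both dominant onto $\Sigma$. Hence
$$C(z):=h(z,\xi(z))\,h(z^0,\xi(z))^{-1}$$
is a well defined invertible rational matrix. By \eqref{dh}, $dC=-\Gamma C$.

Define $\eta^t:=(\psi_1,\dots,\psi_r)C$ and $Q:=C(z)^{-1}h\,(\bar C(\xi)^t)^{-1}$. By \eqref{dh}, $dQ=0$, so $Q$ is a constant invertible Hermitian matrix. We have $Q\bar\eta=C^{-1}(c_1,\dots,c_r)^t$, which gives the asserted independence. Also $\p_j\eta^t=(\psi_{1j},\dots,\psi_{rj})C$. Therefore
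$$[H]=[\eta^tQ\bar\eta],\qquad [\p_jH]=[\p_j\eta^tQ\bar\eta].$$
By the first identity, $H-\eta^tQ\bar\eta=\rho H_1$ with $H_1\in\cF'$. By the second, $[\xi_jH_1]=0$. So $H_1=\rho F$ with $F\in\cF'$. Uniqueness of the expansion \eqref{expand} shows that $F\in\mathcal E\otimes\bar{\mathcal E}$.
\end{proof}

Every element of $\mathcal E$ is a quotient of an $H^2$ function by a polynomial. It thus has boundary values almost everywhere, and they determine it.

\begin{prop}\label{P3}
In \eqref{normal} we have $r=1$ and $Q|\eta|^2=1$ almost everywhere on the sphere.
\end{prop}

\begin{proof}
Apply Lemma \ref{L1}(b) to the entries of $Q\bar\eta$. If $e_1,\dots,e_r$ is the standard basis of $\C^r$, we obtain
\begin{equation}\label{separate}
\cD_a(Q\bar\eta)=\lambda e_a+\rho\nu_a,\qquad \nu_a\in(\cP\otimes\cO')^r.
\end{equation}
Here we have divided by $\rho$ as polynomials in $z$ over the field of meromorphic functions of $\xi$. The coefficients of the quotient stay in $\cO'$ because $\rho$ has constant term $1$.

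For $m\ge1$, let $\cV_m$ be the space of those $q\in\cP^r$ for which $\eta^tq\in M$ and
$$A^{*\alpha}(\eta^tq)=\eta^tS^{*\alpha}q,\qquad |\alpha|\le m.$$
We first show that $\cV_m$ is large. Let $f$ correspond to $\cD_a$ in \eqref{lift}. By \eqref{normal} and \eqref{separate}, both $Yf-\eta_a\lambda/\rho$ and $\gamma_jf+(\p_j\eta_a)\lambda/\rho$ lie in $\cF'$. Hence so does $A_j^*f-\eta_a\p_j(\lambda/\rho)$. The Taylor coefficients in $\xi$ of these differences thus lie in a fixed finite dimensional space of functions of $z$.

Taking linear combinations of Taylor coefficients, we find that for every $p$ in a subspace of finite codimension in $V_\lambda$ there is $g\in M$ with
$$Yg=\eta_ap,\qquad A_j^*g=\eta_a\p_jp.$$
Then $g=Yg+\sum z_jA_j^*g=\eta_a(R+1)p$. By \eqref{shift}, $S_j^*(R+1)p=\p_jp$. So $(R+1)pe_a\in\cV_1$, and $\cV_1$ is large by Lemma \ref{L2}(a). The space $\cV_{m+1}$ contains every $q\in\cV_1$ with $S_1^*q,S_2^*q\in\cV_m$. By induction, all $\cV_m$ are large.

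Choose a polynomial $p_0\ne0$ such that $p_0\eta_a\in H^2$ for all $a$ and $p_0F\in H^2\otimes\cO'$. For $q\in\cV_1$, and for a $\C^r$-valued function $u$ holomorphic near $\overline\B$, put
$$D(u,q):=\langle p_0\eta^tu,\eta^tq\rangle-\langle p_0Q^{-1}u,q\rangle,$$
with inner products taken in $L^2(\mu)$. Let $\pi:=p_0z^\gamma$ have degree at most $m$, and let $q\in\cV_m$. For $\xi$ outside the poles, the reproducing property gives
$$\langle\pi K(\cdot,\xi),\eta^tq\rangle=\langle K(\cdot,\xi),\eta^t\pi(S)^*q\rangle=\langle\pi\bar\eta(\xi)\rho^{-2},q\rangle.$$
Together with \eqref{normal}, this yields
\begin{equation}\label{anchor}
D\big(z^\gamma Q\bar\eta(\xi)\rho^{-2},q\big)=-\langle\pi F(\cdot,\xi),\eta^tq\rangle.
\end{equation}

Each operator $\cD_a\circ\rho$ is a finite sum of operators $b(\xi)\p_\xi^\beta z^\gamma$. Take $m$ so large that \eqref{anchor} holds for all $\gamma$ that occur. There is a subspace $\cV'$ of finite codimension in $\cV_m$ on which the right sides of \eqref{anchor}, for these $\gamma$, and the expressions $D(\nu_a(\cdot,\xi),q)$ vanish identically in $\xi$. For $q\in\cV'$, equations \eqref{separate} and \eqref{anchor} give
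$$D(\lambda e_a/\rho,q)=D\big(\cD_a(Q\bar\eta/\rho),q\big)-D(\nu_a,q)=0.$$
Taking Taylor coefficients in $\xi$, we conclude that
$$\int\big(\eta_a\overline{\eta_b}-(Q^{-1})_{ba}\big)|p_0|^2\,p\,\overline q\,d\mu=0$$
whenever $p\in V_\lambda$ and $q\in\cP$ satisfies $p_0qe_b\in\cV'$. Both $p$ and $q$ range over large spaces. By Lemma \ref{L2}(b), $\eta_a\overline{\eta_b}=(Q^{-1})_{ba}$ almost everywhere. The matrix on the left has rank at most one, and the one on the right is invertible. Hence $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After multiplying $\eta$ by a constant, we have $|\eta|=1$ almost everywhere and
$$K=\eta(z)\bar\eta(\xi)\rho^{-2}+F.$$
So the functions $F(\cdot,\xi)$ span a finite dimensional subspace $\mathcal N$ of $L^2(\mu)$. For $\xi$ in any open set, the functions $K(\cdot,\xi)$ span a dense subspace of $M$, and the functions $\rho(\cdot,\xi)^{-2}$ span a dense subspace of $H^2$. Therefore $M+\mathcal N=\eta H^2+\mathcal N$. It follows that $M\cap\eta H^2$ has finite codimension in both $M$ and $\eta H^2$. In particular,
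$$M_0:=\{g\in H^2:\eta g\in M\}$$
is a submodule of finite codimension.

Suppose that $u$ is meromorphic on $\B$, that $pu\in H^2$ for all $p$ in an ideal of finite codimension in $\cP$, and that the boundary function of $u$ is in $L^2(\mu)$. We claim that $u\in H^2$. The poles of $u$ lie in the finite zero set of the ideal, so $u$ is holomorphic by Hartogs' theorem. On almost every disc through the origin, $u$ is a holomorphic quotient of an $H^2$ function by a polynomial, and so belongs to the Smirnov class. Its $H^2$ norm on that disc therefore equals its $L^2$ norm on the boundary circle. Integrating over the discs proves the claim.

Applied to $u=\eta$ and the ideal $M_0\cap\cP$, the claim shows that $\theta:=\eta$ lies in $H^2$, and hence is inner. For $g\in M$, apply it to $u=g/\theta$ and the ideal $\{p:pg\in\theta H^2\}$. This gives $M\subset\theta H^2$, so $M=\theta M_0$.
\end{proof}

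\begin{proof}[Proof of Corollary \ref{cor}]
One implication is Remark \ref{easy}. For the other, let $M=\theta M_0$, and let $0\ne g\in M$ be continuous on $\overline\B$. Then $g/\theta\in H^2$ has bounded boundary values, so $|g|\le\|g\|_\infty|\theta|$ in $\B$. A nonconstant inner function on $\B^n$, $n\ge2$, has $0$ as a cluster value at every boundary point \cite[Section 19.1]{R1}. If $\theta$ were nonconstant, $g$ would vanish on the sphere. Thus $M=M_0$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

We use a theorem of Aleksandrov \cite{Al} (see also \cite{R2}): every positive lower semicontinuous function in $L^2(\mu)$ agrees almost everywhere with the modulus of a function in $H^2(\B^n)$.

\begin{proof}[Proof of Theorem \ref{main2}]
Put $d:=n-\ell$, so that $2\le d\le n-1$. Split the variables as $z=(z',z'')\in\C^d\times\C^\ell$, and split multi-indices in the same way. Let $\rho=1-z\cdot\xi$. Integrating against $e^{-|z|^2}$ in polar coordinates, we find
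\begin{equation}\label{moments}
\int\frac{|z^\alpha|^2}{|z'|^2}\,d\mu=\frac{(n-1)!\,\alpha!}{(|\alpha|+n-2)!\,(|\alpha'|+d-1)}.
\end{equation}
In particular, $1/|z'|\in L^2(\mu)$. Choose $f\in H^2$ with $|f|=1/|z'|$ almost everywhere on the sphere, and let $M$ be the submodule generated by $f$.

The functions $fz^\alpha$ form an orthogonal basis of $M$, with squared norms \eqref{moments}. If $R'$ is the Euler operator in $z'$, it follows that
$$K_M(z,\bar\xi)=\frac{f(z)\bar f(\xi)}{n-1}\,(R'+d-1)\rho^{1-n}.$$
Therefore
$$\rho^nK_M(z,\bar\xi)=\frac{f(z)\bar f(\xi)}{n-1}\Big((d-1)+\ell\,z'\cdot\xi'-(d-1)\,z''\cdot\xi''\Big).$$
The functions $f,fz_1,\dots,fz_n$ are linearly independent, so (a) follows.

For (b), consider $Y=I-\sum A_jA_j^*$. On the full Hardy space this operator is $(n-1)(R+n-1)^{-1}$. On a submodule of finite codimension, extended by zero, it is a finite rank perturbation of the latter. So for such a submodule, the eigenvalues $t>0$ with $(n-1)/t\notin\mathbb Z$ have bounded multiplicity.

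On $M$, by \eqref{moments}, each $fz^\alpha$ with $\alpha''=0$ and $|\alpha'|=a\ge1$ is an eigenvector of $Y$ with eigenvalue
$$t_a=1-\frac{a(a+d-2)}{(a+n-2)(a+d-1)}.$$
This eigenvalue has multiplicity at least $a+1$, since $d\ge2$. As $a\to\infty$,
$$\frac{n-1}{t_a}=a+n-2+\frac{d-1}{n-1}+o(1).$$
Since $0<d-1<n-1$, this is not an integer for large $a$. Hence $M$ is not unitarily equivalent to a submodule of finite codimension. The last assertion holds because multiplication by an inner function is an isometric module map.
\end{proof}

\section{Examples}

We close with two examples. The first shows that the factor $M_0$ in Theorem \ref{main} cannot be omitted.

\begin{example}
Let $n=2$, let $\theta$ be inner, and let $M=\theta M_0$ with $M_0=\{g\in H^2:g(0)=0\}$. Then
$$\rho^2K_M(z,\bar\xi)=\theta(z)\bar\theta(\xi)\big(2\,z\cdot\xi-(z\cdot\xi)^2\big).$$
So $\Delta_M$ has two positive and three negative eigenvalues. For a submodule generated by an inner function, the defect operator has rank one.
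\end{example}

The submodules in Theorem \ref{main2} are singly generated. In the next example, the generators are one function times an ideal with a curve of zeros.

\begin{example}\label{ex2}
Let $n=3$ and $z'=(z_1,z_2)$, and let $f$ be as in Section 4. The functions $z_1f^2$ and $z_2f^2$ lie in $H^1$ and have square integrable boundary values, so they lie in $H^2$. Let $M$ be the submodule they generate. The functions $f^2z^\alpha$ with $|\alpha'|\ge1$ form an orthogonal basis of $M$, and
$$\|f^2z^\alpha\|^2=\frac{2\,\alpha!}{|\alpha|!\,|\alpha'|(|\alpha'|+1)}.$$
Hence $K_M(z,\bar\xi)=\frac12f(z)^2\bar f(\xi)^2R'(R'+1)\rho^{-1}$, that is,
$$\rho^3K_M(z,\bar\xi)=f(z)^2\bar f(\xi)^2(z_1\xi_1+z_2\xi_2)(1-z_3\xi_3).$$
The defect operator has rank four, although the ideal $(z_1,z_2)$ has infinite codimension.
\end{example}

\end{document}
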